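# OFF-SHELL TREE STRING AMPLITUDES AS YANG–MILLS GREEN FUNCTIONS FOR ANY NUMBER OF GLUONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which projective invariant local coordinates make the off-shell $N$-gluon tree amplitudes of the open bosonic string equal to the Green functions of a local Lagrangian, for every $N$ and to all orders in $\alpha'$. The zero-slope limit is then Yang–Mills theory in a one-parameter family of gauges, which contains the Feynman and Gervais–Neveu gauges. We construct such coordinates explicitly from polynomials in the cross ratios. The coefficients of the resulting off-shell Lagrangian are multiple zeta values.

---

A string amplitude collects many Feynman diagrams in one integral over moduli, and its limit $\alpha'\to0$ has long been used to compute in gauge theories [1]. Off the mass shell the integral depends on a local coordinate $z=V_i(\omega)$ at each puncture, much as a Green function depends on the gauge. It is not guaranteed, however, that the result is a Green function of any field theory.

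Liccardo, Marotta and Pezzella [2] studied three massless states in the operator formalism of [3]. Projective invariance left one parameter $\ell$ in $V_i''(0)/V_i'(0)^2$, and $\ell=-1/2$ gave the three-gluon vertex of the usual covariant gauge. Their $V_i'(0)$ is that of Lovelace [4]. With more legs it may be multiplied by any projective invariant function. This was noticed in [5], where the function was set to one.

Two other approaches bear on the problem. The first reads the vertices off on-shell amplitudes. It leads to the Gervais–Neveu gauge [6], whose $\alpha'$ corrections were found up to four points by Pesando [7], but it does not match off-shell amplitudes with Green functions.

The second is string field theory, whose amplitudes factorize off shell because the local coordinates are compatible with the gluing of surfaces [8]. The quartic Yang–Mills vertex has been obtained from it numerically [9] and analytically [10], and the gauge condition has been identified at cubic order [11]. Power counting then leads one to expect a Yang–Mills limit for every $N$. But the coordinates of the cubic theory are known only implicitly for general $N$, and the explicit projective vertices that we know of stop at four points [12].

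In this letter we solve the problem for any number of gluons of the open string. The relevant Euclidean Lagrangians are

$$
\mathcal L_\lambda=\frac12\,{\rm tr}\Big[\frac14F_{\mu\nu}^2+\frac12\big(\partial\cdot A+i\lambda\,A\cdot A\big)^2\Big],\qquad F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+i[A_\mu,A_\nu]. \tag{1}
$$

The gauge group is unitary, and we omit the coupling, which only multiplies the action. The Feynman gauge is $\lambda=0$ and the Gervais–Neveu gauge is $\lambda=\pm1$. For projective invariant coordinates that are regular in the sense defined below, we prove the following.

**(A)** *If the zero-slope limits are the tree Green functions of a local Lagrangian of dimension four, this Lagrangian is $\mathcal L_\lambda$ with $\lambda=2\ell+1$. If $V_i$ depends only on $z_i$ and its two neighbours, as in [2, 4], no such Lagrangian exists: the matching fails at $N=4$.*

**(B)** *The amplitudes are the amputated tree Green functions of a local Lagrangian with the Feynman propagator, for all $N$ and to all orders in $\alpha'$, if and only if the coordinates obey the first-order gluing condition (12). In that case the zero-slope limit exists for every $N$ and is the Green function of $\mathcal L_\lambda$.*

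**(C)** *For every real $\lambda$, condition (12) has the explicit polynomial solution (20). All coefficients of the corresponding Lagrangian are polynomials in $\lambda$ over the rational algebra of multiple zeta values.*

The sufficiency in (B) is a first-order version of the string field theory argument. To our knowledge the necessity in (B), the classification (A) and the solution (C) are new.

We begin with the $N$-string Vertex saturated with $N$ gluons. Put $k_i=\sqrt{2\alpha'}\,p_i$, $z_{ij}=z_i-z_j$ and

$$
\rho_i=V_i'(0),\qquad \gamma_i=\frac{V_i''(0)}{2V_i'(0)^2}.
$$

The colour-ordered amplitude is $(2\alpha')^{(N-4)/2}\mathcal A_N$, where

$$
\mathcal A_N=\int d\mu\prod_{i<j}|z_{ij}|^{k_i\cdot k_j}\prod_i\rho_i^{k_i^2/2}\,
\exp\Big\{\sum_{i<j}\frac{\varepsilon_i\cdot\varepsilon_j}{z_{ij}^2}+\sum_i\varepsilon_i\cdot\Big(\gamma_ik_i+\sum_{j\ne i}\frac{k_j}{z_{ij}}\Big)\Big\}\Big|_{\rm lin}. \tag{2}
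$$

Here $d\mu$ is $\prod dz_i$ over ordered punctures, divided by the projective group, and "lin" selects the term linear in each $\varepsilon_i$. Neither $k_i^2$ nor $\varepsilon_i\cdot k_i$ is required to vanish. The scalar products are treated as independent variables, subject only to momentum conservation, so our identities are meant to hold in every dimension.

Seen from leg $i$, the other $n=N-1$ punctures form the increasing sequence

$$
x=(x_1,\dots,x_n)=\Big(\frac1{z_{i,i+1}},\frac1{z_{i,i+2}},\dots,\frac1{z_{i,i-1}}\Big).
$$

Under a projective transformation $g$, both $x_j$ and $\gamma_i$ undergo the affine map $x\to x/g'(z_i)+g''(z_i)/2g'(z_i)^2$, while $\rho_i\to g'(z_i)\rho_i$. The general projective invariant rule that treats all legs alike is therefore $\gamma_i=y_n(x)$, $\rho_i=1/L_n(x)$, with

$$
y_n=x_1+(x_n-x_1)\,Y_n(x),\qquad L_n=(x_n-x_1)\,e^{\Lambda_n(x)}, \tag{3}
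$$

where $Y_n$ and $\Lambda_n$ are affine invariant. We call $y_n(x)$ the *centre* of the points $x$.

For $n=2$ both functions are constants, and we write $Y_2=\lambda_+$, with $\lambda_\pm=(1\pm\lambda)/2$. Comparison with [2] gives $\lambda=2\ell+1$. Read for general $N$, the formulas of [2] say that $Y_n=\lambda_+$ and $\Lambda_n=0$.

A *cluster* is a set $I=\{a,\dots,b\}$ of consecutive labels in $\{1,\dots,n\}$ with $2\le|I|\le n-1$. Two clusters *overlap* if they are neither nested nor disjoint. Let $d_I=x_b-x_a$, let $g_-=x_a-x_{a-1}$ and $g_+=x_{b+1}-x_b$ be the adjacent gaps, and define

$$
v_I=1-u_I=\frac{g_-}{g_-+d_I}\;\frac{g_+}{g_++d_I}. \tag{4}
$$

The first factor is omitted if $a=1$, and the second if $b=n$.

We use the following facts about these cross ratios [13]. The $u_I$ generate the coordinate ring of a smooth affine variety, which consists of the moduli space $\mathcal M_{0,N}$ and the divisors $u_I=0$. These divisors cross normally and bound the integration region, whose closure is a manifold with corners. None of this depends on the leg from which the punctures are seen.

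On the facet $u_I=0$ the cluster $I$ has shrunk to a point. When its size $q$ is small, (4) shows that $u_I$ is of order $q$ and that $v_{I'}=O(q)$ for every $I'$ overlapping $I$. We call the local coordinates *regular* if $Y_n$ and $\Lambda_n$ are smooth up to the boundary, and we assume this throughout.

Send $z_N$ to infinity and put $s_I=\frac12(\sum_{i\in I}k_i)^2$. When a cluster of $m$ points shrinks, the two products in (2) scale as $q^{s_I}$, the polarization factor grows at most as $q^{-m}$, and the measure gives $q^{m-2}dq$. The integrand is thus $\prod_Iu_I^{s_I-2}$ times a smooth form.

The integral converges for ${\rm Re}\,s_I>1$ and continues meromorphically, with simple poles at $s_I=1,0,-1,\dots$. In particular $\mathcal A_N\prod_Is_I$ is holomorphic at zero momentum, and its Taylor series defines the expansion in $\alpha'$.

Let us first consider three and four legs. With $e_{ij}=\varepsilon_i\cdot\varepsilon_j$, eq. (2) gives

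$$
\mathcal A_3=e^{-\Lambda_2\sum k_i^2/2}\big(e_{12}b_3+e_{23}b_1+e_{31}b_2+b_1b_2b_3\big),\qquad
b_3=\tfrac12\,\varepsilon_3\cdot(k_2-k_1+\lambda k_3), \tag{5}
$$

and $b_1,b_2$ follow cyclically. The part linear in the momenta is

$$
U_3^{(0)}=e_{12}b_3+e_{23}b_1+e_{31}b_2. \tag{6}
$$

For $N=4$ fix the punctures at $(0,z,1,\infty)$, and put $s=s_{\{1,2\}}$ and $t=s_{\{2,3\}}$. The terms of (2) without any $\varepsilon\cdot k$ are

$$
\int_0^1dz\,z^s(1-z)^t\,e^{-\varphi(z)}\Big[\frac{e_{12}e_{34}}{z^2}+\frac{e_{23}e_{41}}{(1-z)^2}+e_{13}e_{24}\Big],\qquad
\varphi=\frac12\sum_ik_i^2\Lambda^{(i)}(z), \tag{7}
$$

where $\Lambda^{(i)}$ is $\Lambda_3$ as seen from leg $i$. In the zero-slope limit the coefficient of $e_{13}e_{24}$ is $1$. Expanding $(1-z)^te^{-\varphi}$ to first order at $z=0$, we find that the coefficient of $e_{12}e_{34}$ is

$$
-1-\frac{t+\varphi'(0)}{s}. \tag{8}
$$

Now join two vertices (6) with the propagator $\eta_{\mu\nu}/s$. With $K=k_1+k_2$, the coefficient of $e_{12}e_{34}$ in this graph is

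$$
\frac{(k_2-k_1-\lambda K)\cdot(k_4-k_3+\lambda K)}{4s}
=-\frac{1+\lambda^2}2-\frac ts+\frac{\lambda_-(k_1^2+k_3^2)+\lambda_+(k_2^2+k_4^2)}{2s}. \tag{9}
$$

The graph in the other channel does not contain this structure, and neither graph contains $e_{13}e_{24}$.

No other propagator is possible. A term $K_\mu K_\nu/s^2$ would add a double pole proportional to $(k_2^2-k_1^2)(k_4^2-k_3^2)$, which (8) lacks, and the term $t/s$ fixes the normalization. The difference of (8) and (9) is local only if

$$
-\varphi'(0)=\tfrac12\big[\lambda_-(k_1^2+k_3^2)+\lambda_+(k_2^2+k_4^2)\big]. \tag{10}
$$

When this holds, the quartic vertex is forced to be

$$
U_4^{(0)}=e_{13}e_{24}-\frac{1-\lambda^2}2\,(e_{12}e_{34}+e_{23}e_{41}). \tag{11}
$$

On the other hand, (1) has the propagator $2\eta_{\mu\nu}/K^2$, and the interaction terms of $-\mathcal L_\lambda$ are

$$
{\rm tr}\Big[-\frac i2\,\partial_\mu A_\nu[A_\mu,A_\nu]-\frac{i\lambda}2\,(\partial\cdot A)A^2+\frac14A_\mu A_\nu A_\mu A_\nu-\frac{1-\lambda^2}4(A^2)^2\Big].
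$$

Their colour-ordered vertices are exactly (6) and (11).

If $V_i$ depends only on $z_i$ and $z_{i\pm1}$, then $\Lambda_3$ is constant and $\varphi'(0)=0$. This contradicts (10) for every $\lambda$. For example, the prescription of [2] misses the Feynman-gauge Green function by the nonlocal term $e_{12}e_{34}\sum k_i^2/4s$, among others. This proves (A).

We turn to general $N$. Let $x/I$ be the configuration obtained from $x$ by replacing the points of the cluster $I$ with a single point, their centre. The gluing condition is that, for every $n$ and every cluster $I$,

$$
y_n(x)=y_{n-|I|+1}(x/I)+O(q^2),\qquad L_n(x)=L_{n-|I|+1}(x/I)+O(q^2), \tag{12}
$$

when $I$ shrinks to size $q$ with the other points fixed. We shall show that (12) is equivalent to the off-shell factorization

$$
{\rm Res}_{s_I=0}\,\mathcal A_N=\mathcal A_I^\mu\,\mathcal A_{J\,\mu} \tag{13}
$$

for all $N$ and $I$. Here $J$ is the set of legs outside $I$. The amplitude $\mathcal A_I^\mu$ has the legs $I$ and one more gluon, whose polarization has been stripped off, and likewise for $\mathcal A_J^\mu$.

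To compute the residue, write

$$
z_i=q\,\xi_i\quad(i\in I),\qquad z_j=-1/\zeta_j\quad(j\in J),\qquad y(\xi)=y(\zeta)=0,\quad L(\xi)=L(\zeta)=1. \tag{14}
$$

The cross ratios are then products of differences of the $\xi$'s, differences of the $\zeta$'s, factors $1+q\xi_i\zeta_j$ and powers of $q$, and $u_I$ is proportional to $q$. Hence (14) gives coordinates near the facet. We take all other planar invariants large and positive, so that no other boundary contributes, and continue analytically afterwards.

The projective gauge is fixed by the conditions $y(z_I)=0$, $y(\zeta)=0$ and $\ln L(\zeta)=0$. On these three functions the generators $\partial_z$, $z\partial_z$, $z^2\partial_z$ have the Faddeev–Popov determinant

$$
\det\begin{pmatrix}1&0&O(q^2)\\ *&0&1\\ *&-1&0\end{pmatrix}=1+O(q^2),
$$

where the starred entries do not depend on $q$. The measure therefore has no correction of order $q$.

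Use $\xi$ as the coordinate for the legs in $I$, and $\zeta$ for those in $J$. The two groups of legs interact through the exponential of

$$
\sum_{i\in I,\,j\in J}(k_i+\varepsilon_i\partial_{\xi_i})\cdot(k_j+\varepsilon_j\partial_{\zeta_j})\ln(1+q\xi_i\zeta_j)=q\,P_I\cdot P_J+O(q^2),
$$

where $P_I=\sum_I(k_i\xi_i+\varepsilon_i)$ and $P_J=\sum_J(k_j\zeta_j+\varepsilon_j)$. The integrand of (2) becomes

$$
dq\,q^{s_I-2}\,d\mu_I\,d\mu_J\;E_IE_J\,e^{\Delta}\big(1+q\,P_I\cdot P_J+O(q^2)\big)\Big|_{\rm lin}. \tag{15}
$$

Here $d\mu_I$ and $E_I$ are the measure and the integrand (2), before the linear term is taken, for the legs $I$ and an extra leg at $\xi=\infty$ with zero polarization. By (14) the local coordinate of the extra leg is $-1/\xi$, so that

$$
\mathcal A_I^\mu=\int d\mu_I\,E_I\,P_I^\mu\Big|_{\rm lin}.
$$

The same holds for $J$.

The remaining factor in (15) is given by

$$
\Delta=\sum_l\Big(\tfrac12k_l^2\,\delta\ln\rho_l+\varepsilon_l\cdot k_l\,\delta\gamma_l\Big)=\Delta_0+q\Delta_1+O(q^2), \tag{16}
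$$

where $\delta$ denotes the value in the $N$-point amplitude minus the value in $\mathcal A_I$ or $\mathcal A_J$. Taking the coefficient of $q^{s_I-1}$ gives

$$
{\rm Res}_{s_I=0}\,\mathcal A_N=\int d\mu_I\,d\mu_J\,E_IE_J\,e^{\Delta_0}\big(P_I\cdot P_J+\Delta_1\big)\Big|_{\rm lin}. \tag{17}
$$

Seen from a leg $l\in I$, the legs in $J$ form a cluster at the points $x_j=q\zeta_j/(1+q\xi_l\zeta_j)$. Its centre is $q\,y(\zeta)+O(q^2)=O(q^2)$, while the extra leg of $\mathcal A_I$ sits at $x=0$. The same is true with $I$ and $J$ exchanged, and every cluster of every leg arises in this way. So (12) says precisely that $\Delta_0=\Delta_1=0$ on all facets, and then (17) is (13).

Conversely, suppose that (13) holds. Subtract it from (17), and expand to first order in the variables $k_l^2$ and $\varepsilon_l\cdot k_l$ at fixed planar invariants. This gives

$$
\int d\mu_I\,d\mu_J\,E_IE_J\,\big(\Delta_0\,P_I\cdot P_J+\Delta_1\big)\Big|_{\rm lin}=0, \tag{18}
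$$

with $E_I$ and $E_J$ now on shell.

Fix $l$, and choose $i\in I$ and $j\in J$, both different from $l$. The product $\varepsilon_i\cdot\varepsilon_j$ occurs in (18) only through $P_I\cdot P_J$. Select the monomial that contains $\varepsilon_i\cdot\varepsilon_j$, one of the two variables $k_l^2$ and $\varepsilon_l\cdot k_l$, and a factor $\varepsilon_r\cdot k_{r'}$ for each remaining polarization. Here $r'\ne r$ is a leg in the same group as $r$. These factors can be taken as independent variables, by solving momentum conservation for a momentum of the other group.

The coefficient of this monomial has the form

$$
\int d\mu_I\,d\mu_J\;h\,\prod_{I'}u_{I'}^{\,s_{I'}},
$$

where $I'$ runs over the channels of the two smaller amplitudes. The function $h$ is the value at $q=0$ of $\delta\ln\rho_l$ or $\delta\gamma_l$, times a product of inverse differences that never vanishes.

The integral is zero for all large values of the independent exponents $s_{I'}$. Polynomials in the $u_{I'}$ are dense among continuous functions on the facet, so $h=0$. Hence $\Delta_0=0$. Repeating the argument without the factor $\varepsilon_i\cdot\varepsilon_j$ gives $\Delta_1=0$. This establishes the equivalence of (12) and (13).

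We can now reconstruct the Lagrangian. A local single-trace Lagrangian is a collection of cyclic vertices $U_N$ that are power series in the momenta, and so polynomials at each order in $\alpha'$. Its colour-ordered amputated Green functions are sums over planar trees with propagators $\eta_{\mu\nu}/s_I$. Such sums obey (13), so (12) is necessary.

Assume instead (12), and define recursively

$$
U_N=\mathcal A_N-\big(\text{sum of all planar trees built from }U_3,\dots,U_{N-1}\big). \tag{19}
$$

By induction on $N$, the trees containing the propagator $1/s_I$ have total residue $\mathcal A_I^\mu\mathcal A_{J\mu}$. By (13) all poles at the origin cancel in (19). So $U_N$ is holomorphic there, and it is cyclic because $\mathcal A_N$ is. The $\mathcal A_N$ are thus the Green functions of these vertices.

The part of $U_N$ of degree $d$ in the momenta carries the factor $(2\alpha')^{(N+d-4)/2}$, and Lorentz invariance makes $N+d$ even. No negative power of $\alpha'$ can occur, and only $(N,d)=(3,1)$ and $(4,0)$ survive as $\alpha'\to0$. These are the vertices (6) and (11) of $\mathcal L_\lambda$. This proves (B).

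It remains to solve (12). For $n=3$ and $x=(0,z,1)$, it prescribes the values and slopes of $Y_3$ and $\Lambda_3$ at both ends of the interval. With $\Lambda_2=0$, the simplest solution is

$$
Y_3=\lambda_++\lambda_+\lambda_-\,z(1-z)(1-2z),\qquad \Lambda_3=-z(1-z)\big[\lambda_+(1-z)+\lambda_-z\big].
$$

Legs 2 and 4 see the argument $z$, and legs 1 and 3 see $1-z$. One checks that (10) holds, as it must.

For larger $n$ the conditions on the various facets have to be met simultaneously. We do this with a formula modelled on Zimmermann's forest formula [14]. A similar sum over non-crossing channels is used in [15] to subtract the poles of string integrals.

Keep $\Lambda_2=0$. Suppose that for all $m<n$ the functions $Y_m$ and $\Lambda_m$ obey (12) and are polynomials in the $v$'s, with coefficients in $\mathbb Q[\lambda]$. A *forest* $T$ is a set of clusters, no two of which overlap. Let $x/T$ be obtained by replacing the clusters of $T$ by their centres, starting from the innermost ones. For $T\neq\emptyset$ put

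$$
f^T=\Big(\frac{y(x/T)-x_1}{x_n-x_1},\ \ln\frac{L(x/T)}{x_n-x_1}\Big).
$$

This involves only functions of fewer than $n$ points, and it is defined when the clusters of $T$ are small.

Let $S_I(\theta)$ shrink the cluster $I=\{a,\dots,b\}$ towards its last point, $x_j\to x_b+\theta(x_j-x_b)$ for $j\in I$. Define the first-order Taylor operator

$$
(\tau_Ih)(x)=(1+\partial_\theta)\,h\big(S_I(\theta)x\big)\Big|_{\theta=0}.
$$

If $h$ is smooth at the facet $u_I=0$, then $h=\tau_Ih+O(q^2)$ there. The maps $S_I$ commute for the clusters of a forest, so $\tau_T=\prod_{I\in T}\tau_I$ is well defined. Our solution is

$$
(Y_n,\Lambda_n)=\sum_{T\ne\emptyset}(-1)^{|T|+1}\Big[\prod_{I\in T}v_I^3\,(4-3v_I)\Big]\,\tau_Tf^T. \tag{20}
$$

The proof rests on the estimate

$$
|\tau_Tf^T|\le C\prod_{I\in T}v_I^{-1} \tag{21}
$$

on the whole integration region, with $C$ independent of $x$.

To obtain it, define the *children* of a cluster of $T$, or of the full set, to be its maximal proper subclusters in $T$ together with its remaining single points. Represent each child by its last point. The representatives of two siblings are separated by at least the gaps adjacent to those siblings on the facing sides.

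Apply the maps $S_I(\theta_I)$ with complex $|\theta_I|\le c\,v_I$, and note that $v_Id_I\le g_\pm$ by (4). We proceed from the innermost clusters outwards, at each step factoring out the common affine map due to the larger clusters.

Suppose that the points and centres of the children of $I$ lie within a small fraction of these separations from their representatives. All differences between the centres are then within a factor close to one of the differences between representatives. Their cross ratios $v$ are therefore bounded, and so is the polynomial $Y$. Consequently the points and the centre of $I$ lie within $C'd_I$ of its last point. After $S_I(\theta_I)$ is applied they lie within $cC'g_\pm$ of it, which continues the induction if $c$ is small.

At the last step the same reasoning applies to the full set. It shows that $f^T$ is holomorphic and bounded on the polydisc $|\theta_I|\le cv_I$, uniformly in $x$. Cauchy's inequality gives (21).

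The Taylor coefficients in $\tau_Tf^T$ are affine invariant rational functions over $\mathbb Q[\lambda]$, whose denominators are products of differences of representatives. The logarithm causes no exception, because its argument is $e^{\Lambda}$ times a ratio equal to one at $\theta=0$. So each term of (20) is regular on $\mathcal M_{0,N}$.

By (21), each term is also $O(\prod_{I\in T}v_I^2)$, and in particular bounded. It therefore has no pole along any divisor $u_I=0$. Since the variety of [13] is smooth and affine, the term is a polynomial in the $u_I$.

To verify (12), let a cluster $B$ shrink to size $q$. There are three kinds of forests in (20).

First, $T$ may contain a cluster $I$ that overlaps $B$. Then $v_I=O(q)$, and the term is $O(q^2)$.

Second, $T$ may be $\{B\}$. Since $v_B^3(4-3v_B)=1+O(u_B^2)$, this term equals $f^{\{B\}}+O(q^2)$.

All other forests come in pairs $T$ and $T\cup\{B\}$, with $T\ne\emptyset$ and $B\notin T$. In the construction of $x/T$, the cluster $B$ appears as a cluster of children inside a configuration of fewer than $n$ points. The induction hypothesis (12) then gives $f^T-f^{T\cup\{B\}}=O(\theta_B^2)$. Hence

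$$
\tau_{T\cup\{B\}}f^{T\cup\{B\}}=\tau_B\,\tau_Tf^T=\tau_Tf^T+O(q^2).
$$

The two terms of the pair have opposite signs and weights that agree up to $O(q^2)$, so they cancel to this order.

Altogether $(Y_n,\Lambda_n)=f^{\{B\}}+O(q^2)$, which is (12). This completes the induction.

Finally we determine the numbers that occur in the expansion. For $\Lambda_n=0$, the two products in (2) form a projective invariant monomial that scales as $q^{s_I}$ at each facet, so it equals $\prod_Iu_I^{s_I}$. For polynomial coordinates, expand the additional factor $\exp(-\frac12\sum k_i^2\Lambda^{(i)})$. Each coefficient is an integral of $\prod_Iu_I^{s_I}$ times an algebraic form on $\mathcal M_{0,N}$, defined over $\mathbb Q[\lambda]$.

Two known results now apply. For generic exponents, every such form reduces by integration by parts to a combination of logarithmic forms, with coefficients rational in the $s_I$ [16]. The integrals of logarithmic forms have Laurent expansions at $s_I=0$ whose coefficients are rational combinations of multiple zeta values [15, 17].

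Each Taylor coefficient of $\mathcal A_N\prod_Is_I$ in the $k_i^2$ and the polarization products is therefore a series with such coefficients, divided by a polynomial over $\mathbb Q$. The quotient is holomorphic, and exact division by a rational polynomial is a $\mathbb Q$-linear operation, so it has coefficients of the same kind. By (19) so does $U_N$. This proves (C).

As an illustration, take $\lambda=0$ and the simple solution for $n=3$ given above. The Feynman gauge is then obtained with $e^{-\varphi}=\exp[\frac14z(1-z)\sum k_i^2]$. To all orders in $\alpha'$, the coefficient of $e_{13}e_{24}$ in the off-shell quartic vertex is a series of Euler beta functions:

$$
\sum_{r\ge0}\frac1{r!}\Big(\frac14\sum_ik_i^2\Big)^rB(s+r+1,\,t+r+1)=1-s-t+\frac1{24}\sum_ik_i^2+\dots
$$

We have not extended these results to the closed string, which was also considered in [2]. There the massless pole arises at order $|q|^2$, so a first-order condition is not enough, and the ghost dilaton has to be included among the fields [18]. Which gauges the closed string can select at all multiplicities is left open.
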